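# Antiwaves in strong Heegaard diagrams and formal L-spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greene and Levine asked whether every strong L-space is the branched double cover of an alternating link. If so, every strong L-space is a formal L-space: it can be built from $S^3$ by surgery triads in which the determinant is additive. We prove this consequence for strong Heegaard diagrams of genus at most five. We also prove it in arbitrary genus when the intersection graph has no large matching minor of minimum degree three. It follows that these manifolds bound definite four-manifolds of both signs. There are two ingredients: a procedure which simplifies a strong diagram of any genus, and an analysis of the diagrams at which that procedure could stop. The case of a general strong diagram remains open.

## 1. Introduction

This paper is about the relationship between two classes of L-spaces, one defined by Heegaard diagrams and the other by Dehn surgery.

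For a closed, oriented three-manifold $Y$, let $\det(Y)$ be the order of $H_1(Y;\mathbb Z)$ if this group is finite, and $0$ otherwise. The Heegaard Floer complex of any Heegaard diagram for $Y$ has at least $\det(Y)$ generators. Following Levine and Lewallen [LL], a diagram is *strong* if it has exactly $\det(Y)>0$ generators, and $Y$ is then a *strong L-space*. Greene showed that the branched double cover of a non-split alternating link is a strong L-space [Gr]. Greene and Levine asked whether there are any others [GL, Question 1.2], and proved the following.

**Theorem 1** ([GL, Theorems 1.5 and 1.6]). *A strong L-space which has determinant at most eight, or a strong diagram of genus two, is the branched double cover of an alternating link.*

Usui obtained related results in low genus [Us].

The second class was introduced in [GL, Section 7]; see also [LS]. Three manifolds form a *triad* if they are Dehn fillings of one manifold with torus boundary, along slopes at pairwise distance one. The *formal L-spaces* are the smallest class which contains $S^3$, and which contains $Y$ whenever $(Y,Y_0,Y_1)$ is a triad with $Y_0,Y_1$ in the class and
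$$\det(Y)=\det(Y_0)+\det(Y_1).$$
Branched double covers of non-split alternating links are formal [OS, Section 3]. So an affirmative answer to the question of Greene and Levine would imply that every strong L-space is formal. Our aim is to establish this directly in a range beyond Theorem 1.

**Theorem 2.** *A three-manifold with a strong Heegaard diagram of genus at most five is a formal L-space.*

The restriction really concerns the intersection graph $\Gamma(H)$ of the diagram $H$. This is the simple bipartite graph whose vertices are the attaching curves, two being adjacent if they meet. A *matching minor* of a bipartite graph is obtained by a sequence of the following operations, each required to leave a graph with a perfect matching:

- deleting an edge;
- deleting both ends of an edge;
- *bicontracting* a vertex of degree two, that is, deleting it, identifying its two neighbors, and merging parallel edges.

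Let $\kappa(H)$ be the largest $k$ such that $\Gamma(H)$ has a matching minor with $2k$ vertices, all of degree at least three. Set $\kappa(H)=0$ if there is no such minor. Since $\kappa(H)$ is at most the genus of $H$, Theorem 2 is a special case of the following.

**Theorem 3.** *If $Y$ has a strong Heegaard diagram $H$, of any genus, with $\kappa(H)\le5$, then $Y$ is a formal L-space.*

**Corollary 4.** *Such a $Y$ bounds a positive-definite and a negative-definite smooth four-manifold, each simply connected and with $b_2<\det(Y)$.*

Call a face of a Heegaard diagram *simple* if its sides lie on pairwise different curves. The proof has three steps.

1. If a face is not simple, use it to resolve an attaching curve in two ways. This gives a triad of strong L-spaces with additive determinant.
2. If all faces are simple and some curve meets only two others, split off a connected summand of genus one.
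3. Rule out the remaining diagrams.

Step 1 is the antiwave construction of Greene and Levine [GL, Section 7], and Step 2 is a variant of [GL, Lemma 4.1]. Both work in every genus. The main point is therefore Step 3, which produces the antiwaves.

**Theorem 5.** *Let $H$ be a strong diagram of genus $g\ge1$ such that $\Gamma(H)$ is connected and every intersection point belongs to a generator. If every face of $H$ is simple and every curve meets at least three other curves, then $g\ge6$.*

### 1.1. Organization

In Section 2 we recall the sign constraints on a strong diagram and some properties of formal L-spaces. Section 3 carries out Steps 1 and 2. Theorem 5 is proved in Section 4. In Section 5 we deduce Theorem 3 and Corollary 4.

### 1.2. Further remarks

We do not prove that all strong L-spaces are formal, nor that the manifolds in Theorem 3 are branched covers of alternating links. Our argument does reduce the first problem to a combinatorial one: if no diagram of any genus satisfies the hypotheses of Theorem 5, then every strong L-space is formal.

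The smallest graph treated in Section 4, the cube, does arise from strong diagrams. In Greene's diagram for the Borromean rings, the curves corresponding to the two crossings at the ends of the marked edge have degree two. Bicontracting them gives the cube.

The graphs allowed by the sign constraints are described in general by the theorem of McCuaig [Mc] and Robertson, Seymour, and Thomas [RST]. In our range they can be listed by hand, and we do not use that theorem.

## 2. Preliminaries

In this section we fix notation and compare two sign rules, one for cycles in the intersection graph and one for faces.

### 2.1. Generators and cycles

Let $H=(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ be a Heegaard diagram of genus $g$ for $Y$, with all curves oriented. A *generator* is a tuple $\mathbf x=(x_1,\dots,x_g)$ with $x_i\in\alpha_i\cap\beta_{\sigma(i)}$ for some permutation $\sigma$. Its sign is the sign of $\sigma$ times the product of the intersection signs at the $x_i$. Write $\mathfrak S(H)$ for the set of generators. The sum of their signs is the determinant of the matrix $M=(\alpha_i\cdot\beta_j)$, which is $\pm\det(Y)$. Thus $H$ is strong if and only if $\mathfrak S(H)$ is non-empty and all generators have the same sign.

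We call $H$ *elementary* if $\Gamma(H)$ is connected and every intersection point belongs to a generator. Suppose $\Gamma(H)$ has a perfect matching. By a theorem of Hetyei [LP, Theorem 4.1.1], $H$ is elementary if and only if every non-empty proper set $X$ of $\alpha$-curves has more than $|X|$ neighbors.

In an elementary strong diagram all points of $\alpha_i\cap\beta_j$ have the same sign, since any one of them can be exchanged for another in a generator. So each edge of $\Gamma(H)$ has a sign. The *sign* of a cycle is the product of the signs of its edges. A cycle is *central* if deleting its vertices leaves a graph, possibly empty, with a perfect matching.

**Lemma 2.1.** *In an elementary strong diagram, a central cycle of length $2k$ has sign $(-1)^{k-1}$.*

*Proof.* Extend the two perfect matchings of the cycle by one matching of the remaining vertices. This gives two generators of the same sign whose permutations differ by a $k$-cycle. ∎

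### 2.2. Faces

The intersection points cut the curves into *arcs*. A *face* is a component of the complement of the curves. The sides and corners of a face are always counted with multiplicity.

**Lemma 2.2.** *Let $H$ be an elementary strong diagram of genus $g\ge1$ with $N$ intersection points.*

1. *Every face is a disk, and there are $N+2-2g$ faces.*
2. *No face is a bigon. The curves containing the sides of a simple face, taken in order, form a non-central cycle in $\Gamma(H)$.*
3. *If all faces are simple, then no arc of a curve has both ends on the same other curve.*

*Proof.* A regular neighborhood of $\boldsymbol\alpha\cup\boldsymbol\beta$ is connected. It has genus $g$, since the intersection form on the span of the curves is non-degenerate. So its complement consists of disks. As there are $2N$ arcs, the count in (1) follows from the Euler characteristic.

Traverse the boundary of a face with $2k$ corners, keeping the face on the left. Let $a_1,b_1,\dots,a_k,b_k\in\{\pm1\}$ record whether the successive $\alpha$- and $\beta$-sides are traversed along their orientations. The intersection signs at the corners are $a_ib_i$ and $-b_ia_{i+1}$, so their product is $(-1)^k$. For $k=1$ this is impossible, because the two corners have the same sign. For $k\ge2$, comparison with Lemma 2.1 gives (2).

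Finally, suppose an arc has both ends on one curve. A face adjacent to this arc is not a bigon, so it has two sides on that curve. This proves (3). ∎

We will also use the following observation repeatedly. At an intersection point, *either* of the two $\alpha$-arcs and *either* of the two $\beta$-arcs are consecutive sides of a face.

### 2.3. Formal L-spaces

**Lemma 2.3.** *A connected sum of formal L-spaces is formal.*

*Proof.* Fix a formal L-space $Z$. Connected sum with $Z$ takes triads to triads and multiplies determinants by $\det(Z)$. So $Y\#Z$ is formal for every formal $Y$, by induction on $\det(Y)$. ∎

The next lemma is essentially due to Ozsváth and Szabó [OS, Section 3].

**Lemma 2.4.** *A formal L-space $Y$ bounds simply connected definite four-manifolds of both signs with $b_2<\det(Y)$.*

*Proof.* For $S^3$, take the ball. Otherwise there is a triad $Y=X(\mu)$, $Y_i=X(\mu_i)$, with $Y_0,Y_1$ formal and with additive determinant. Orient the slopes so that $\mu=\mu_0+\mu_1$, and let $\lambda$ be the rational longitude of $X$. The determinant of a filling is proportional to the distance of its slope from $\lambda$. Hence $\mu_0\cdot\lambda$ and $\mu_1\cdot\lambda$ have the same sign.

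There is a cobordism from $Y_i$ to $Y$ consisting of one two-handle. Up to a convention independent of $i$, the sign of its intersection form is the sign of
$$(\mu_i\cdot\mu)(\mu_i\cdot\lambda)(\mu\cdot\lambda).$$
Since $\mu_0\cdot\mu=-\mu_1\cdot\mu$, one cobordism is positive-definite and the other is negative-definite. By induction on the determinant, each can be attached to a simply connected filling of $Y_i$ of the same sign. This raises $b_2$ by one. ∎

## 3. Simplifying a strong diagram

We now describe three ways of passing from a strong diagram to simpler ones. There is no restriction on the genus in this section. The roles of the $\alpha$- and $\beta$-curves can be exchanged in each statement.

### 3.1. Connected sums

We quote the first simplification from Greene and Levine.

**Lemma 3.1** ([GL, Lemma 3.3]). *Let $H$ be a strong diagram of genus $g$ for $Y$, and let $0<k<g$. Suppose that $\alpha_1,\dots,\alpha_k$ are disjoint from $\beta_{k+1},\dots,\beta_g$. Then $Y=Y_1\#Y_2$, where $Y_1$ and $Y_2$ have strong diagrams of genus $k$ and $g-k$. Their intersection graphs are the subgraphs of $\Gamma(H)$ induced by the curves of index at most $k$ and of index greater than $k$, respectively.*

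Both subgraphs are matching minors of $\Gamma(H)$. By Hetyei's theorem, the lemma applies, after relabeling, to every strong diagram of positive genus which is not elementary.

### 3.2. Waves and antiwaves

Suppose a face has two sides on $\beta_j$, and join interior points of these sides by an embedded path $\gamma$ in the face. The path is a *wave* if both of its ends approach $\beta_j$ from the same side, and an *antiwave* otherwise. These notions and their relation to triads are discussed in [GL, Section 7]. We give a proof of the statement that we need.

**Proposition 3.2.** *Let $H$ be an elementary strong diagram for $Y$ with more than one intersection point, and with a face which is not simple. Then there is a triad $(Y,Y_0,Y_1)$ with $\det(Y)=\det(Y_0)+\det(Y_1)$. Moreover, each $Y_i$ has a strong diagram $H_i$ such that $\Gamma(H_i)$ is obtained from $\Gamma(H)$ by deleting a possibly empty set of edges.*

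*Proof.* Choose $\gamma$ as above. Its endpoints divide $\beta_j$ into intervals $b_0$ and $b_1$. Let $\beta^i$ be a push-off of the closed curve $b_i\cup\gamma$, oriented along $b_i$. The points of $\beta^i\cap\boldsymbol\alpha$ are those of $b_i\cap\boldsymbol\alpha$, with the same signs, and $[\beta_j]=[\beta^0]+[\beta^1]$.

**Claim 1.** *The endpoints of $\gamma$ lie on different arcs of $\beta_j$.*

If not, $\gamma$ joins the two sides of a single arc. It then closes up to a curve $\delta$ which crosses $\beta_j$ once and misses all other attaching curves. Since the complement of $\boldsymbol\alpha$ is planar, $[\delta]=\sum_i c_i[\alpha_i]$ for some integers $c_i$. Intersecting with the $\beta$-curves shows that $(c_i)$ is, up to sign, the $j$th row of $M^{-1}$.

Choose $i$ with $c_i\ne0$ and $\alpha_i\cdot\beta_j\ne0$, and choose $x\in\alpha_i\cap\beta_j$. The $(i,j)$ cofactor of $M$ has absolute value $|c_i|\det(Y)$. So at least $\det(Y)$ generators contain $x$, which means that all of them do. As $H$ is elementary, $x$ is the only intersection point on $\alpha_i$ or on $\beta_j$. By connectedness it is the only intersection point of $H$, contrary to hypothesis.

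Thus each of $b_0$ and $b_1$ contains an intersection point. Let $\mathfrak S_i$ be the set of generators whose point on $\beta_j$ lies in $b_i$. Since $H$ is elementary, $\mathfrak S_0$ and $\mathfrak S_1$ are both non-empty.

**Claim 2.** *The path $\gamma$ is an antiwave.*

Suppose it is a wave. Then $\beta^0$ and $\beta^1$ can be made disjoint from all the $\beta$-curves, so they bound disks in the $\beta$-handlebody. At least one of them, say $\beta^0$, is homologically independent of the $\beta_k$ with $k\ne j$. Replacing $\beta_j$ by $\beta^0$ gives a diagram for $Y$ with $|\mathfrak S_0|<\det(Y)$ generators. This is impossible.

By Claim 2, a neighborhood of $\beta_j\cup\gamma$ is a once-punctured torus, disjoint from the other $\beta$-curves. In it, $\beta_j,\beta^0,\beta^1$ pairwise meet once. Replacing $\beta_j$ by $\beta^i$ therefore gives a Heegaard diagram $H_i$ for a manifold $Y_i$. The manifolds $Y,Y_0,Y_1$ form a triad: they are fillings of the manifold obtained from the $\alpha$-handlebody by attaching two-handles along the $\beta_k$ with $k\ne j$.

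The generators of $H_i$ are the elements of $\mathfrak S_i$, with the same signs. So $H_i$ is strong and $\det(Y_i)=|\mathfrak S_i|$. The remaining assertions follow. ∎

### 3.3. Curves with two neighbors

**Proposition 3.3.** *Let $H$ be an elementary strong diagram of genus $g$ for $Y$. Suppose that $\alpha_1$ meets only $\beta_1$ and $\beta_2$, and meets them alternately. Then $Y=Y_1\#Y_2$, where $Y_1$ has a strong diagram of genus one, and $Y_2$ has a strong diagram of genus $g-1$ whose intersection graph is a matching minor of $\Gamma(H)$.*

*Proof.* Say that $\alpha_1$ meets each of the two curves $k$ times. Cut $\Sigma$ along the $\beta$-curves to get a planar surface with boundary circles $\beta_j^\pm$. The points of each set $\alpha_1\cap\beta_j$ have a common sign. So we can choose the labels $\pm$ such that $\alpha_1$ is cut into $k$ arcs from $\beta_1^+$ to $\beta_2^-$ and $k$ arcs from $\beta_2^+$ to $\beta_1^-$.

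Let $C$ be the union of $\beta_1^+$, $\beta_2^-$ and the first $k$ arcs. Let $C'$ be the union of $\beta_2^+$, $\beta_1^-$ and the other $k$ arcs. These are disjoint connected subsets of a planar surface. Hence some boundary component $\beta'$ of a regular neighborhood of $C$ separates $C$ from $C'$. In particular $\beta'$ separates $\beta_1^+$ from $\beta_1^-$, so replacing $\beta_1$ by $\beta'$ gives another diagram $H'$ for $Y$.

The curve $\beta'$ misses $\alpha_1$. For $i>1$, the curve $\alpha_i$ meets the neighborhood of $C$ only in short intervals, one for each of its points on $\beta_1^+$ or $\beta_2^-$. This gives an injection
$$\alpha_i\cap\beta'\hookrightarrow\alpha_i\cap(\beta_1\cup\beta_2).$$

Now fix a bijection between $\alpha_1\cap\beta_2$ and $\alpha_1\cap\beta_1$. Given a generator of $H'$, replace its point on $\beta'$ by the corresponding point on $\beta_1\cup\beta_2$. If that point is on $\beta_2$, also move the point on $\alpha_1$ to $\beta_1$ by the bijection. This defines an injection $\mathfrak S(H')\to\mathfrak S(H)$. Therefore $H'$ is strong.

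In $H'$ the curve $\alpha_1$ meets only $\beta_2$, so Lemma 3.1 splits off a summand of genus one. The graph of the other summand is a spanning subgraph of the bicontraction of $\Gamma(H)$ at $\alpha_1$. ∎

## 4. Diagrams with simple faces

This section is devoted to Theorem 5. Throughout, we suppose that $H$ is an elementary strong diagram of genus $1\le g\le5$, that all of its faces are simple, and that every vertex of $\Gamma=\Gamma(H)$ has degree at least three. We first show that there are only two possibilities for $\Gamma$, and then exclude each of them.

### 4.1. The two graphs

The *cube* has vertices $\alpha_1,\dots,\alpha_4,\beta_1,\dots,\beta_4$, with $\alpha_i$ adjacent to $\beta_j$ exactly when $i\ne j$.

The graph $W$ consists of an eight-cycle with vertices $v_j$, $j\in\mathbb Z/8$, called the *ring*, together with two *poles*. One pole is adjacent to the $v_j$ with $j$ even, and the other to the $v_j$ with $j$ odd. The poles are not adjacent. We write $p_j$ for the pole adjacent to $v_j$, so $p_{j+2}=p_j$.

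**Lemma 4.1.** *Every four-cycle of $\Gamma$ is central, and $\Gamma$ is either the cube or $W$.*

*Proof.* We begin with an observation.

$(*)$ If two vertices have three common neighbors, then the three resulting four-cycles are not all central.

Indeed, the product of their signs is $+1$, since each edge occurs twice. But a central four-cycle has sign $-1$ by Lemma 2.1.

Next we show that every set $X$ of $\alpha$-curves with $1\le|X|\le g-2$ has at least $|X|+2$ neighbors. If not, then $X$ has exactly $|X|+1$ neighbors, because $H$ is elementary. The set $Z$ of the remaining $\beta$-curves is non-empty, has $g-|X|-1$ elements, and has at most $|Z|+1$ neighbors. The degree hypothesis gives $|X|\ge2$ and $|Z|\ge2$. As $g\le5$, we get $|X|=2$.

Both elements of $X$ are then adjacent to all three neighbors of $X$. Each of those three is also adjacent to an $\alpha$-curve outside $X$. A perfect matching containing such an edge matches $X$ with the other two neighbors. So all three four-cycles through $X$ are central, contradicting $(*)$.

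By Hall's theorem, it follows that deleting any two $\alpha$-curves and any two $\beta$-curves leaves a graph with a perfect matching. So every four-cycle is central. By $(*)$, no two vertices have three common neighbors. Together with the degree hypothesis, this forces $g\ge4$.

Let $\overline\Gamma$ be the complement of $\Gamma$ in the complete bipartite graph. Its vertices have degree at most $g-3$. Any two vertices of the same color have, between them, at least $g-2$ neighbors in $\overline\Gamma$. If $g=4$, this says that $\overline\Gamma$ is a perfect matching, so $\Gamma$ is the cube.

Suppose $g=5$. Then $\overline\Gamma$ has no isolated vertex and no four-cycle. It has at most one vertex of degree one of each color, and the neighbor of such a vertex also has degree one. Hence $\overline\Gamma$ is either a ten-cycle or the disjoint union of an edge and an eight-cycle. In the second case $\Gamma=W$.

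In the first case, $\Gamma$ is a ten-cycle $u_0u_1\cdots u_9$ together with the five diagonals $u_iu_{i+5}$. The four-cycles $u_iu_{i+1}u_{i+6}u_{i+5}$, for $0\le i\le4$, cover each edge of the ten-cycle once and each diagonal twice. So the ten-cycle has sign $(-1)^5$. But it is central, and so has sign $+1$ by Lemma 2.1. This case therefore does not occur. ∎

### 4.2. The cube

**Proposition 4.2.** *The graph $\Gamma$ is not the cube.*

*Proof.* Suppose it is. Cycles of length four and eight are central. A six-cycle is non-central exactly when the two omitted vertices are not adjacent. By Lemma 2.2, every face is therefore a hexagon which omits $\alpha_k$ and $\beta_k$ for some $k$.

Let $x\in\alpha_i\cap\beta_j$, and let $k,l$ be the other two indices. A face with a corner at $x$ omits the index $k$ or the index $l$. If it omits $k$, then its next corner along $\alpha_i$ lies on $\beta_l$, and its next corner along $\beta_j$ lies on $\alpha_l$. In either case, the two corners next to $x$ lie on curves with the same index.

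Fix one of the two arcs of $\beta_j$ at $x$. It forms a corner with each of the two arcs of $\alpha_i$ at $x$. So the two points adjacent to $x$ along $\alpha_i$ lie on the same $\beta$-curve. This holds at every intersection point on $\alpha_i$. Hence $\alpha_i$ meets at most two $\beta$-curves, a contradiction. ∎

### 4.3. The graph $W$

**Lemma 4.3.** *The non-central cycles of $W$ are among the following, with $i\in\mathbb Z/8$:*

- *(a) the hexagons $\;v_{i-2}\,v_{i-1}\,p_{i+1}\,v_{i+1}\,v_{i+2}\,p_i$;*
- *(b) the octagons $\;v_{i+1}\,v_{i+2}\,p_i\,v_{i+4}\,v_{i+5}\,v_{i+6}\,v_{i+7}\,p_{i+1}$;*
- *(c) the ring.*

*Proof.* Cycles of length four and ten are central.

A six-cycle passes through at least one pole. If it passes through only one, it omits the other pole and three consecutive ring vertices, and these four vertices have a perfect matching. If it passes through both, its ring vertices form two disjoint edges of the ring. The omitted vertices then have a perfect matching unless the two gaps between these edges contain one and three vertices. This gives (a).

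A non-central eight-cycle omits two non-adjacent vertices of opposite colors. If these are the poles, we get (c). Otherwise they are $v_i$ and $v_{i+3}$ for some $i$. In the remaining graph, $v_{i+1},v_{i+2},v_{i+4},v_{i+7}$ have degree two, which forces the cycle (b). ∎

**Proposition 4.4.** *The graph $\Gamma$ is not $W$.*

*Proof.* Suppose it is, and identify the curves with the vertices of $W$. By Lemmas 2.2 and 4.3, every face has type (a), (b) or (c). Inspecting the list shows that whenever a face has a side on a pole $p$, the five consecutive sides centered at that side, read in either direction, lie on
$$v_{j-\epsilon},\quad v_j,\quad p,\quad v_l,\quad v_{l+\epsilon},\qquad\text{where }\epsilon=\pm1\text{ and }l\in\{j+2\epsilon,\ j+4\}.\tag{4.1}$$

**Claim 1.** *For $x\in p_j\cap v_j$, the two points adjacent to $x$ along $v_j$ lie on the same ring curve.*

By Lemma 2.2(3), these two points lie on $v_{j-1}\cup v_{j+1}$. Call $x$ *mixed* if one lies on each curve. Suppose that $x$ is mixed, and let $x'\in v_l$ be adjacent to $x$ along the pole.

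The two faces bordering the arc from $x$ to $x'$ use the two different arcs of $v_j$ at $x$. So they satisfy (4.1) with opposite values of $\epsilon$, which forces $l=j+4$. They also use the two different arcs of $v_l$ at $x'$. By (4.1) these arcs end on $v_{l+1}$ and $v_{l-1}$, so $x'$ is mixed as well.

Continuing around the pole, we find that it meets only $v_j$ and $v_{j+4}$. But a pole meets four curves. This proves the claim.

Call an arc of $v_j$ *straight* if it has one end on $v_{j-1}$ and the other on $v_{j+1}$.

**Claim 2.** *Each ring curve has at least two straight arcs and at least four intersection points.*

Go once around $v_j$, ignoring its points on the pole. We must switch between $v_{j-1}$ and $v_{j+1}$ at least twice. By Claim 1 no switch happens across a point on the pole, so each switch is a straight arc. For the second assertion, take a point on the pole, its two neighbors on one ring curve, and a point on the other ring curve.

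**Claim 3.** *A face with one straight side has only straight sides.*

Let $N$ be the number of intersection points. One color class consists of a pole, which has at least four points, and four ring curves. So $N\ge20$ by Claim 2.

There are $N-8$ faces, with $4N$ corners in all. If $m$ of the faces are octagons, then
$$6(N-8)+2m=4N,\qquad\text{so}\qquad m=24-N\le4.$$
By Claim 2 there are at least sixteen straight arcs, and so at least $32$ straight sides of faces. Hexagons of type (a) have no straight sides. Therefore there are exactly four octagons, and all of their sides are straight. This proves the claim.

Now let $x$ be an endpoint of a straight arc of $v_j$. Apply Claim 3 to the two faces bordering this arc. It shows that both arcs at $x$ of the other curve through $x$ are straight. Apply Claim 3 again, to the faces bordering one of those arcs. It shows that the second arc of $v_j$ at $x$ is straight.

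Continuing around $v_j$, we conclude that all of its arcs are straight. Then $v_j$ is disjoint from $p_j$, a contradiction. ∎

*Proof of Theorem 5.* Combine Lemma 4.1 with Propositions 4.2 and 4.4. ∎

## 5. Proof of the main theorem

*Proof of Theorem 3.* Let $H$ be a strong diagram of genus $g$ for $Y$ with $\kappa(H)\le5$. We argue by induction on $g+\det(Y)$. Note that $\kappa$ does not increase when the intersection graph is replaced by a matching minor, and that it vanishes for diagrams of genus one.

If $H$ has at most one intersection point, then $Y=S^3$. So assume it has more than one. There are four cases.

1. Suppose $H$ is not elementary. By Lemma 3.1, $Y$ is a connected sum of two manifolds with strong diagrams of smaller genus, both with $\kappa\le5$. Their determinants divide $\det(Y)$. They are formal by induction, so $Y$ is formal by Lemma 2.3.

2. Suppose $H$ is elementary and some face is not simple. Proposition 3.2 gives a triad $(Y,Y_0,Y_1)$ with additive determinant. Each $Y_i$ has smaller determinant than $Y$, and has a strong diagram of genus $g$ with $\kappa\le5$. So $Y_0$ and $Y_1$ are formal by induction, and hence so is $Y$.

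3. Suppose $H$ is elementary, all faces are simple, and some curve meets at most two others. By Lemma 2.2(3), this curve meets exactly two others, and meets them alternately. Proposition 3.3 applies, and we conclude as in the first case.

4. Suppose $H$ is elementary, all faces are simple, and every curve meets at least three others. Then $g=\kappa(H)\le5$, which contradicts Theorem 5.

This completes the induction. ∎

*Proof of Theorem 2 and Corollary 4.* Theorem 2 follows from Theorem 3, since $\kappa(H)\le g$. Corollary 4 follows from Theorem 3 and Lemma 2.4. ∎
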